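\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\Rc}{\check{\mathcal R}}
\newcommand{\bc}{\mathbf c}
\newcommand{\CC}{\mathbb C}
\newcommand{\End}{\operatorname{End}}
\newcommand{\fm}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE The general solution of the super-spinorial $RLL$ relation\\[2mm]
for ortho-symplectic superalgebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The $RLL$ relation with the super-spinorial $R$-operator of $osp(n|2m)$ is known to have a solution linear in the spectral parameter when the $osp$ generators obey a quadratic constraint. We drop both the linear ansatz and the constraint and find all solutions of the form $1+O(u^{-1})$. For $m\ge1$ they are in explicit one-to-one correspondence with the representations of the ortho-symplectic Yangian. On an irreducible representation the solution is proportional to a polynomial of degree $d$ if and only if the supersymmetrized product of $d+1$ generators vanishes. This condition reduces to the single equation $\mathsf e^{d+1}=0$ for a long root vector $\mathsf e$ of $sp(2m)$. The known constraint is its case $d=1$.
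\end{abstract}

\section{Introduction}

For orthogonal and symplectic symmetries, $L$-operators often simplify when the auxiliary space carries the spinor or the oscillator representation instead of the vector one. The $R$-matrix for two spinors goes back to Shankar and Witten \cite{SW}. Its $RLL$ relation with a linear $L$-operator was analysed in \cite{CDI}, and the symplectic analogue in \cite{IKK15}. Fuksa, Isaev, Karakhanyan and Kirschner \cite[Proposition 6]{FIKK} constructed the super-spinorial $R$-operator for $osp(n|2m)$. They proved that it intertwines the operators
\begin{equation}\label{old}
L(u)=u-\tfrac12F^{ab}\otimes G_{ba},\qquad\text{provided that}\qquad
\{G_{(bc},G_{d)a}\}_\mp=0 .
\end{equation}
Here $F^{ab}$ are the $osp$ generators built from super-oscillators, and $G_{ab}$ are the generators in the quantum space.

Since then the $R$-operator has been expressed through Gamma functions of one invariant \cite{KK19,IKK20}, and the constraint has been studied in connection with the quadratic evaluation of the Yangian \cite{KK17,KK20}. For $so(n)$, fusion takes spinor monodromy matrices to vector ones \cite{Re,KK19}. In that case the spinor representation is finite-dimensional, so the algebra defined by its $R$-matrix is described by the theorem of Drinfeld and Wendlandt \cite{Dr,We}. For $m\ge1$ the representation is infinite-dimensional and this theorem does not apply. For $sp(2m)$ Drinfeld's universal $R$-matrix still yields formal solutions, but it does not say whether there are others, or which of them are polynomial.

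We answer both questions for all $osp(n|2m)$ with $m\ge1$.
\begin{itemize}
\item Every representation of the Yangian gives a solution of the super-spinorial $RLL$ relation, with no constraint on the generators. Every solution of the form $1+O(u^{-1})$ arises in this way, exactly once (Proposition \ref{main1}).
\item On an irreducible representation of any dimension, the solution is a scalar multiple of a polynomial of degree $d$ if and only if
\begin{equation}\label{new}
G_{(a_1b_1}G_{a_2b_2}\cdots G_{a_{d+1}b_{d+1})}=0
\end{equation}
(Proposition \ref{main2}). In particular, every finite-dimensional irreducible representation has a polynomial super-spinor $L$-operator, and we find its least degree.
\end{itemize}

The paper proceeds as follows. Sect.~2 fixes the notation. In Sect.~3 we replace the $RLL$ relation, in which the $R$-operator is an infinite sum of invariants, by equivalent finite relations. The invariant $z$ and the ladder operators $c_\pm$ used there are taken from \cite{KK19,IKK20}.

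In Sect.~4 we consider the fusion relation. It is known for $so(n)$ spin chains \cite{Re,KK19} and for the vector representation of $osp$ \cite[Sect.~7]{FIKK}. We read it as a difference equation for the super-spinor operator and show that it transports Yang-Baxter relations in both directions. No traces over the oscillator space are needed.

In Sect.~5 we solve this difference equation and obtain the classification. The argument also covers $so(n)$, where it recovers a known description.

In Sect.~6 we derive the criterion (\ref{new}) and determine all linear solutions. Two calculations are left to the appendices.

\section{The super-oscillators and the Yangian}

\subsection{The superspace and the algebra of super-oscillators}

Let $\V$ be a complex superspace with $2m$ even and $n$ odd dimensions, with an even non-degenerate form $\fm xy=-(-1)^{[x][y]}\fm yx$. We assume $m\ge1$ or $n\ge3$, and put
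\[
\omega=n-2m,\qquad \nu=-\omega/2,\qquad \beta=1+\nu .
\]
This is the convention $\epsilon=-1$ of \cite{FIKK}.\footnote{The convention $\epsilon=+1$ is brought to this one by multiplying the oscillators by the grading operator. This reverses the degrees of the indices. It preserves $\omega$, the invariant $\varepsilon_{ab}c_1^ac_2^b$ and the subalgebra of even degree in the oscillators.} All tensor products are graded. We write formulas for even vectors $x,y,\dots$, allowing coefficients in an auxiliary Grassmann algebra. The formulas for odd vectors then follow by the sign rule.

Let $\theta=e_a\otimes e^a$ (summed over $a$) be the tensor inverse to the form:
\[
e_a\fm x{e^a}=x=\fm{e_a}x e^a,\qquad \fm{e_a}{e^a}=2\nu .
\]
The super-oscillator algebra $\A$ is generated by elements $c(x)$, linear in $x\in\V$, with $[c(x),c(y)]=\fm xy$. The element $\bc=e_a\,c(e^a)$ of $\V\otimes\A$ satisfies
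\[
\fm\bc x=c(x),\qquad [c(x),\bc]=x,\qquad \fm\bc\bc=\nu .
\]
Define $E\in\End\V\otimes\A$ by $Ex=\bc\,c(x)$. The matrix $F$ of \cite{FIKK} is $-E-\frac12$. Since $E^2=\nu E$, we have
\begin{equation}\label{inv}
(w+\nu-E)(w+E)=w(w+\nu).
\end{equation}

The \emph{symbol} of an element of $\A$ is a polynomial in $\xi\in\V$. It is obtained by replacing each supersymmetrized product of the $c(x)$ by the product of the functions $\xi_x=\fm\xi x$. By the degree in the oscillators we mean the degree of the symbol. Left and right multiplication by $c(x)$ act on symbols as
\begin{equation}\label{symb}
\xi_x+\tfrac12\partial_x\qquad\text{and}\qquad \xi_x-\tfrac12\partial_x,
\qquad\text{where}\quad \partial_x\xi_y=\fm xy .
\end{equation}

\subsection{The fundamental $R$-matrix and the Yangian}

Let $\cP$ be the superpermutation and let $\cK(x\otimes y)=-\fm xy\,\theta$. Then $\cP\cK=-\cK$ and $\cK^2=\omega\cK$. The fundamental $R$-matrix is
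\[
R(w)=1+\frac{\cP}{w}+\frac{\cK}{w+\beta}.
\]
Throughout, $\B$ is an arbitrary associative superalgebra with unit. Consider series $T(u)=1+Gu^{-1}+\cdots$ with even coefficients in $\End\V\otimes\B$, and write $t_{xy}(u)=\fm x{T(u)y}$ and $G_{xy}=\fm x{Gy}$. The Yangian $\Y$ is defined by the relations
\begin{gather}
R_{12}(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R_{12}(u-v),\label{RTT}\\
G_{xy}=G_{yx}.\label{sym}
\end{gather}
The second one is only a normalization: any solution of (\ref{RTT}) satisfies it after multiplication by $1+bu^{-1}$ with a suitable central $b$ \cite{AACFR}. We do not factor out the rest of the centre.

The coefficient of $u^{-1}$ in (\ref{RTT}) is $[G_1+\cP+\cK,T_2(v)]=0$, that is,
\begin{equation}\label{adj}
[G_{xy},t_{x'y'}(v)]=t_{Ax',y'}(v)+t_{x',Ay'}(v),\qquad
Ax'=\fm x{x'}y+\fm y{x'}x .
\end{equation}
In particular the $G_{xy}$ obey the relations of $osp(n|2m)$.

With denominators cleared, relations such as (\ref{RTT}) are identities between series in $u^{-1},v^{-1}$ with finitely many positive powers. On such series both multiplication by $u-v+\mathrm{const}$ and the substitution $u=v+w$ are injective. Where negative powers of $u-v$ remain, they are expanded in $u^{-1}$.

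\section{The super-spinorial $R$-operator}

Let $c_1,c_2$ be the oscillators of $\A\otimes\A$, and put
\[
z=i\fm{\bc_1}{\bc_2},\qquad c_\pm=c_1\pm ic_2,\qquad\text{so that}\quad
[z,c_\pm(x)]=\pm c_\pm(x).
\]
Denote the symbol of $z$ by $\zeta$. The $k$-th invariant $\varepsilon_{\vec a,\vec b}\,c_1^{(a_1\dots a_k)}c_2^{(b_k\dots b_1)}$ of \cite{FIKK} has the symbol $(i\zeta)^k$. Hence the operator $\Rc(w)$ of \cite[Proposition 6]{FIKK}, with coefficients $r_k=i^{-k}s_k$, is the formal symbol
\begin{equation}\label{Rsw}
\Rc(w)=\sum_{k\ge0}s_k\frac{\zeta^k}{k!},\qquad
s_{k+2}=\frac{4(k-w)}{k+2+w-\omega}\,s_k ,
\end{equation}
where $s_0,s_1$ are arbitrary. By (\ref{symb}), formal symbols form a bimodule over $\A\otimes\A$.

We look for series $\cT(u)=1+\sum_{r\ge1}\cT^{(r)}u^{-r}$, with even coefficients in $\A\otimes\B$, such that
\begin{equation}\label{RLL}
\Rc(w)\,\cT_1(v+w)\,\cT_2(v)=\cT_1(v)\,\cT_2(v+w)\,\Rc(w).
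\end{equation}
Here $w$ is an indeterminate. As in \cite{FIKK}, the relation is to hold for all $s_0,s_1$. A polynomial $L(u)=u^d+\cdots$ is included by setting $\cT(u)=u^{-d}L(u)$.

For $k\ge0$ put $Q_{\pm k}(w)=\prod_{j=1}^k(w+2j-1\pm z)$. In Appendix \ref{appA} we prove the exchange relation
\begin{equation}\label{exch}
\Rc(w)\,a\,Q_k(-w)=a\,Q_k(w)\,\Rc(w)\qquad\text{if}\quad [z,a]=2ka,\quad k\in\mathbb Z .
\end{equation}
We shall also use the series
\begin{equation}\label{Rg}
\cR(w)=\cR(w|z)=
\frac{\Gamma\bigl(\frac{w+1+z}2\bigr)\Gamma\bigl(\frac{w+1-z}2\bigr)}
{\Gamma\bigl(\frac{w+1}2\bigr)^2}=1+\frac{z^2}{2w}+\cdots .
\end{equation}
It is defined by Stirling's expansion, and its coefficients are polynomials in $z^2$.

Write $\cM(u,v)=\cT_1(u)\cT_2(v)$. If $\cT$ contains only even degrees in the oscillators, then $\cM=\sum_k\cM_k$ with $[z,\cM_k]=2k\cM_k$.

\begin{proposition}\label{forms}
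Every solution of (\ref{RLL}) contains only even degrees in the oscillators. For such series, (\ref{RLL}) is equivalent to each of the relations
\begin{gather}
\cM_k(u,v)\,Q_k(u-v)=\cM_k(v,u)\,Q_k(v-u)\qquad\text{for all }k\in\mathbb Z,\label{fin}\\
\cR(u-v)\,\cT_1(u)\,\cT_2(v)=\cT_2(v)\,\cT_1(u)\,\cR(u-v).\label{SS}
\end{gather}
\end{proposition}

\begin{proof}
Take $s_0=1$, $s_1=2i$. Then $\Rc(w)=\Pi+O(w^{-1})$, where $\Pi$ has the symbol $e^{2i\zeta}$. By (\ref{A1}) we have $\Pi a=\pi(a)\Pi$ for the automorphism
\[
\pi(c_\pm)=\pm ic_\pm,\qquad\text{i.e.}\qquad \pi(c_1)=-c_2,\quad \pi(c_2)=c_1 .
\]
So the elements $b$ with $b\Pi=0$ form a proper two-sided ideal. It is zero, because $\A\otimes\A$ is a matrix algebra over a Weyl algebra and is therefore simple. If now $b(w)\Rc(w)=0$ for a polynomial $b(w)$ over $\A\otimes\A\otimes\B$, then its leading coefficient annihilates $\Pi$. Hence $b(w)=0$, and $\Rc(w)$ can be cancelled.

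Suppose that odd degrees first occur in $\cT^{(r)}$, and let $\tau$ be the part of odd degree of $\cT^{(r)}$. The terms of odd degree at $v^{-r}$ in (\ref{RLL}) give $[\Rc(w),\tau_1+\tau_2]=0$. The substitution $c_2\to-c_2$ changes the signs of $s_1$ and $\tau_2$, so $\Rc(w)$ also commutes with $\tau_1-\tau_2$. Thus $\Pi$ commutes with $\tau_1$. It follows that $\tau_1=\pi(\tau_1)=-\tau_2$, so $\tau=0$.

Put $u=v+w$ and $\cM'_k=\cM_k(v,u)$. Since $\Rc$ commutes with $z$, relation (\ref{RLL}) splits into the equations $\Rc\cM_k=\cM_k'\Rc$. Multiply by $Q_k(-w)$ on the right, use (\ref{exch}) and cancel $\Rc$. This gives (\ref{fin}).

Conversely, assume (\ref{fin}). The polynomials $Q_k(w)$ and $Q_k(-w)$ are coprime in $\CC(w)[z]$, say $\lambda Q_k(w)+\mu Q_k(-w)=1$. The element $a=\cM_k'\lambda+\cM_k\mu$ then satisfies $\cM_k=aQ_k(-w)$ and $\cM'_k=aQ_k(w)$. So (\ref{exch}) gives (\ref{RLL}).

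Finally, $\pi$ maps $\cT_2(v)\cT_1(u)$ to $\cM(v,u)$, so the $k$-th component of $\cT_2(v)\cT_1(u)$ is $(-1)^k\cM'_k$. Hence (\ref{SS}) says that $\cM_k\,\cR(w|z+2k)=(-1)^k\cM'_k\,\cR(w|z)$. This is (\ref{fin}), because
\[
\cR(w|z+2k)/\cR(w|z)=(-1)^kQ_k(w)/Q_k(-w).\qedhere
\]
\end{proof}

\section{The fusion relation}

\subsection{Lifts}

Let $T(u)$ and $\cT(u)$ be even series of the form $1+O(u^{-1})$ over $\End\V\otimes\B$ and $\A\otimes\B$ respectively. No Yang-Baxter relation is assumed. We call $\cT$ a \emph{lift} of $T$ if
\begin{equation}\label{lift}
\cT(u+1)\,c(x)=c\bigl(T(u)x\bigr)\,\cT(u)\qquad\text{for all }x\in\V .
\end{equation}

\begin{proposition}\label{uniq}
Each of the series $T$, $\cT$ in (\ref{lift}) determines the other. If $\cT,\cT'$ are lifts of $T,T'$ over two supercommuting subalgebras of $\B$, then $\cT\cT'$ is the lift of $TT'$.
\end{proposition}

\begin{proof}
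The map $x\mapsto c(x)$ is injective, so $\cT$ determines $T$. If $\cT$ and $\cT'$ lift the same $T$, then $Y=\cT^{-1}\cT'$ satisfies $Y(u+1)c(x)=c(x)Y(u)$. Hence $Y(u+2)[c(x),c(y)]=[c(x),c(y)]Y(u)$, that is, $Y(u+2)=Y(u)$. A periodic series in $u^{-1}$ is constant, so $Y=1$. For the last claim,
\[
\cT(u+1)\cT'(u+1)c(x)=\cT(u+1)\,c\bigl(T'(u)x\bigr)\cT'(u)
=c\bigl(T(u)T'(u)x\bigr)\cT(u)\cT'(u).\qedhere
\]
\end{proof}

Relation (\ref{lift}) is also preserved by shifts of $u$, and by conjugation with an even invertible element of $\B$. Two examples are checked in Appendix \ref{appB}:
\begin{align}
\Lambda(w)&=1-\frac{E}{w+\nu}\quad\text{is the lift of}\quad R(w)
&&(\B=\End\V),\label{ex1}\\
\cR(w)&\quad\text{is the lift of}\quad \ell(w)=\kappa(w)(w-E)
&&(\B=\A).\label{ex2}
\end{align}
Here $\kappa(w)=\frac12\Gamma(\frac{w+1}2)^2/\Gamma(\frac w2+1)^2=w^{-1}+\cdots$ is a scalar series.

\subsection{The equivalence of the Yang-Baxter relations}

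\begin{proposition}\label{equiv}
Let $\cT$ be the lift of $T$. Then the vector relation (\ref{RTT}), the spinor relation (\ref{SS}) and each of the following mixed relations, with $w=u-v$, are equivalent:
\begin{align}
(w+\nu-E)\,\cT(u)\,T(v)&=T(v)\,\cT(u)\,(w+\nu-E),\label{M1}\\
(w+E)\,T(v)\,\cT(u)&=\cT(u)\,T(v)\,(w+E).\label{M2}
\end{align}
\end{proposition}

\begin{proof}
Write (\ref{RTT}) as
\[
R_{12}(u-v)T_1(u)=T_2(v)\,\bigl(T_1(u)R_{12}(u-v)\bigr)\,T_2(v)^{-1}.
\]
Regard both sides as series in $u^{-1}$ of matrices in the first space, with the coefficient algebra $(\End\V\otimes\B)((v^{-1}))$. By Proposition \ref{uniq} and (\ref{ex1}), their lifts are
\[
\Lambda(u-v)\cT(u)\qquad\text{and}\qquad T(v)\,\cT(u)\Lambda(u-v)\,T(v)^{-1}.
\]
The two series are equal exactly when their lifts are. So (\ref{RTT}) is equivalent to (\ref{M1}), which is equivalent to (\ref{M2}) by (\ref{inv}).

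Now exchange $u$ and $v$ in (\ref{M2}) and give its oscillators the label $2$. It becomes
\begin{equation}\label{M3}
\ell_2(u-v)T(u)=\cT_2(v)\,\bigl(T(u)\ell_2(u-v)\bigr)\,\cT_2(v)^{-1}.
\end{equation}
We lift once more, this time over $(\A\otimes\B)((v^{-1}))$. By (\ref{ex2}) the lifts of the two sides are $\cR(u-v)\cT_1(u)$ and $\cT_2(v)\cT_1(u)\cR(u-v)\cT_2(v)^{-1}$. Their equality is (\ref{SS}).
\end{proof}

\noindent{\bf Remark.} The matrix $\ell(u)$ solves (\ref{RTT}) \cite[Sect.~5.2]{FIKK}. So Proposition \ref{equiv} contains the Yang-Baxter equation
$\cR_{12}(u-v)\cR_{13}(u)\cR_{23}(v)=\cR_{23}(v)\cR_{13}(u)\cR_{12}(u-v)$
for three super-spinors, as an identity of formal series.

\section{The general solution of the super-spinorial $RLL$ relation}

\subsection{The construction of the lift}

\begin{proposition}\label{exist}
Let $T(u)$ obey (\ref{RTT}) and (\ref{sym}), and put $X_x(u)=c(T(u)x)$. There is a series $Z(u)=1+O(u^{-2})$ such that
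\begin{equation}\label{Z}
X_x(u+1)X_y(u)-X_y(u+1)X_x(u)=\fm xy\,Z(u).
\end{equation}
The equation
\begin{equation}\label{rec}
\cT(u+2)=Z(u)\,\cT(u)
\end{equation}
has a unique solution $\cT(u)=1+O(u^{-1})$, and this solution is the lift of $T(u)$.
\end{proposition}

\begin{proof}
Let $\eta\in\V\otimes\V$ satisfy $(1+\cP)\eta=0=\cK\eta$. Put $\eta(w)=T_1(u+w)T_2(u)\eta$ and $\eta'(w)=T_2(u)T_1(u+w)\eta$. Their coefficients are polynomial in $w$, and (\ref{RTT}) gives
\[
R(w)\,\eta(w)=(1-w^{-1})\,\eta'(w).
\]
Apply $1+\cP$, which annihilates $\cK$, and put $w=1$. This gives $(1+\cP)\eta(1)=0$. Next multiply the same equation by $w+\beta$ and put $w=1$. This gives $\cK\eta(1)=0$.

The map $x\otimes y\mapsto c(x)c(y)$ vanishes on tensors annihilated by $1+\cP$ and $\cK$, so it vanishes on $\eta(1)$. Thus the map $x\otimes y\mapsto X_x(u+1)X_y(u)$, restricted to skew tensors, factors through the bilinear form. This is (\ref{Z}). The coefficient of $u^{-1}$ on its left side is $G_{xy}-G_{yx}=0$.

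We claim that
\begin{equation}\label{central}
Z(u+1)X_x(u)=X_x(u+2)Z(u).
\end{equation}
Put $\hat X_x=e^{-\partial_u}X_x(u)$ and $\hat Z=e^{-2\partial_u}Z(u)$. Then (\ref{Z}) reads $[\hat X_x,\hat X_y]=\fm xy\hat Z$, and (\ref{central}) reads $[\hat Z,\hat X_x]=0$. The latter follows from the Jacobi identity whenever $x$ is orthogonal to two vectors $y,y'$ with $\fm y{y'}\ne0$. Now $\V$ is an orthogonal sum of even planes and odd lines. If there are at least two summands, this proves (\ref{central}) on each of them.

There remains $sp(2)$. In this case $\cK=\cP-1$, and $R(w)$ is proportional to $w+2\cP$. By (\ref{RTT}), the product $T_1(u+2)T_2(u)$ preserves $\ker R(2)=\CC\theta$, and
\[
T_2(u+1)T_3(u)\,(2-\cP_{23})=(2-\cP_{23})\,T_2(u)T_3(u+1).
\]
Hence $T_1(u+2)T_2(u+1)T_3(u)$ preserves the space of tensors
\[
(2-\cP_{23})(\theta\otimes x)=\theta\otimes x-x\otimes\theta .
\]
The product of three oscillators vanishes on this space, which is (\ref{central}).

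The coefficient of $u^{-r-1}$ in (\ref{rec}) expresses $2r\,\cT^{(r)}$ through the preceding coefficients. So the solution exists and is unique. By (\ref{rec}) and (\ref{central}), the series $\cT(u+1)^{-1}X_x(u)\cT(u)$ has period $2$. It therefore equals its constant term $c(x)$.
\end{proof}

\subsection{Every solution is a lift}\label{conv}

Now let $\cT(u)$ be any solution of (\ref{RLL}). We let $\A\otimes\A$ act on $\A$ by
\[
c_1(x)\cdot\psi=c(x)\psi,\qquad c_2(x)\cdot\psi=-i\psi\,c(x).
\]
On symbols, $c_+(x)$ acts as $2\xi_x$ and $c_-(x)$ acts as $\partial_x$. Since $z=\nu-\frac12\fm{\bc_+}{\bc_-}$, the element $z$ acts as $\nu+j$ on homogeneous symbols of degree $j$. The component $\cM_k$ raises the degree by $2k$. Moreover,
\[
\cM(u,v)\cdot\psi=\cT(u)\,\psi\,\cT^t(v),\qquad\text{where}\quad \cT^t(v)=\cT_2(v)\cdot1 .
\]

Let $k\ge1$, and let $a(w)=\sum_la_lw^l$ be the coefficient of some power of $v^{-1}$ in $\cM_k(v+w,v)$. In (\ref{fin}), write the powers of $w$ on the right and replace $w$ by $z+1$. Then $Q_k(-w)$ vanishes, and we get
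\begin{equation}\label{tors}
\Bigl(\sum_la_l(z+1)^l\Bigr)\,(z+1)(z+2)\cdots(z+k)=0 .
\end{equation}
We apply this to a homogeneous $\psi$ of degree $j\in\{0,1\}$.

If $m\ge1$, the part of $\zeta$ free of odd variables is non-zero, so $\zeta$ is not a zero divisor. Comparing leading symbols, we may cancel $(z+1)\cdots(z+k)$ in (\ref{tors}). This gives $a(\beta+j)\cdot\psi=0$. If $m=0$, we still have
\begin{equation}\label{factor}
(\nu+j+1)\cdots(\nu+j+k)\;a(\beta+j)\cdot\psi=0,
\end{equation}
and for odd $n$ the numerical factor is non-zero.

In both cases $\cM(v+\beta+j,v)$ does not raise the degree of $\psi$. For $j=0$ this says that $\delta(v)=\cT(v+\beta)\cT^t(v)$ has coefficients in $\B$. For $j=1$ it then says that
\begin{equation}\label{down}
\cT(v+\beta+1)\,c(x)\,\cT(v+\beta)^{-1}=\cT(v+\beta+1)\,c(x)\,\cT^t(v)\,\delta(v)^{-1}
\end{equation}
is linear in the oscillators. So $\cT$ is the lift of some $T$.

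\subsection{The even orthogonal case and the classification}\label{even}

Let $m=0$ and let $n\ge4$ be even. Let $\gamma\in\A$ be a homogeneous element of degree $n$ with $\gamma^2=1$, and put $\gamma_\pm=\frac12(1\pm\gamma)$. It anticommutes with $c(x)$ and commutes with $\cT$ and $\cR$. The factor in (\ref{factor}) vanishes only if $j+2k\ge n-j$. So the argument above gives
\[
\cT(u+1)\,c(x)\gamma_\pm=c\bigl(T_\pm(u)x\bigr)\gamma_\pm\,\cT(u)
\]
with two matrices $T_\pm$. The maps $x\mapsto c(x)\gamma_\pm$ are injective. Hence the passage from (\ref{SS}) to (\ref{M3}) applies to each of $T_\pm$, and their difference also satisfies (\ref{M3}).

Suppose that $T_+-T_-=\Delta u^{-r}+\cdots$. The terms at $u^{-r}$ and at $u^{-r-1}v^0$ in (\ref{M3}) give $[\Delta,\cT(v)]=0$ and $[\Delta,E]=0$. By Schur's lemma $\Delta=b\cdot1$, where $b$ is central in the algebra generated by the coefficients of $\cT$. Multiplying $\cT$ by $1+\frac14b\gamma u^{-r}$ preserves (\ref{SS}) and multiplies $T_\pm$ by $1\mp\frac12bu^{-r}+\cdots$. This removes $\Delta$. Repeating the step order by order, we make $T_+=T_-$.

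We can now state the first main result.

\begin{proposition}\label{main1}
Let $\B$ be any associative superalgebra with unit.

(a) Let $m\ge1$, or let $m=0$ and $n\ge3$ be odd. Then (\ref{lift}) is a bijection between the solutions $T(u)=1+O(u^{-1})$ of the Yangian relations (\ref{RTT}), (\ref{sym}) and the solutions $\cT(u)=1+O(u^{-1})$ of the super-spinorial relation (\ref{RLL}). The series $\cT$ is computed from $T$ by (\ref{Z}), (\ref{rec}), and the coefficients of the two series generate the same subalgebra of $\B$. The first coefficient is
\begin{equation}\label{first}
\cT^{(1)}=\alpha+\cG,\qquad \cG=-\tfrac12\fm\bc{G\bc},\qquad\alpha\in\B .
\end{equation}

(b) Let $m=0$ and let $n\ge4$ be even. Then the solutions of (\ref{RLL}) are the lifts of the solutions of (\ref{RTT}), (\ref{sym}), multiplied by series $f_0(u)+f_1(u)\gamma=1+O(u^{-1})$. The coefficients of $f_0,f_1$ are even elements of $\B$ commuting with each other and with the lift.
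\end{proposition}

\begin{proof}
Given $T$, the lift exists by Proposition \ref{exist}, and by construction it contains only even degrees. It solves (\ref{RLL}) by Propositions \ref{equiv} and \ref{forms}. The factors in (b) preserve (\ref{SS}).

Conversely, we have just shown that a solution $\cT$ is the lift of some $T$, up to such a factor in case (b). This $T$ satisfies (\ref{RTT}) by Propositions \ref{forms} and \ref{equiv}. The first order of (\ref{lift}) is $[\cT^{(1)},c(x)]=c(Gx)$. Commuting $\cT^{(1)}$ with $[c(x),c(y)]=\fm xy$ gives (\ref{sym}). Then also $[\cG,c(x)]=c(Gx)$, which gives (\ref{first}). The correspondence is one-to-one by Proposition \ref{uniq}.
\end{proof}

In components $\cG$ is the operator $-\frac12F^{ab}\otimes G_{ba}$ of (\ref{old}). Thus a representation of $osp$ occurs in the first term of some solution exactly when it extends to the Yangian.

\section{Polynomial $L$-operators}

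In this section $m\ge1$. Fix even vectors $p,q\in\V$ with $\fm pq=1$, and let $\V'$ be their orthogonal complement. By (\ref{adj}) the elements
\[
\mathsf e=-\tfrac12G_{pp},\qquad \mathsf h=-G_{pq},\qquad \mathsf f=\tfrac12G_{qq}
\]
form the $s\ell(2)$ triple of a long root of $sp(2m)$. Give $p$, $\V'$, $q$ the weights $1,0,-1$. The weight of $t_{xy}$ with respect to $\mathsf h$ is then the sum of the weights of $x$ and $y$.

\subsection{The condition on the generators $G$}

Let $g(\xi)=-\frac12G_{\xi\xi}$ be the symbol of $\cG$. Condition (\ref{new}) means $g^{d+1}=0$. For $d=1$ it is the constraint in (\ref{old}): the three superanticommutators there contain all six terms of the total supersymmetrization.

Call a symbol $\sigma(\xi)$ with coefficients in $\B$ \emph{invariant} if
\begin{equation}\label{invar}
[G_{xy},\sigma]=-(\xi_x\partial_y+\xi_y\partial_x)\,\sigma .
\end{equation}
The powers of $g$ are invariant by the $osp$ relations. For a solution $\cT$ of (\ref{RLL}), the coefficient of $v^0$ in (\ref{M1}) gives $[G_{xy}+c(x)c(y),\cT(u)]=0$. So all homogeneous parts of the symbols of the $\cT^{(r)}$ are invariant too.

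\begin{proposition}\label{top}
(a) If $\sigma$ is invariant and homogeneous of degree $j$, then $\sigma(p)$ has weight $j$, and $\sigma(p)=0$ implies $\sigma=0$. In particular, $g^{d+1}=0$ is equivalent to $\mathsf e^{d+1}=0$.

(b) For a solution of (\ref{RLL}), the symbol of $\cT^{(r)}$ has degree at most $2r$, and its part of degree $2r$ is $g^r/r!$.
\end{proposition}

\begin{proof}
(a) The weight is read off from (\ref{invar}) with $x=p$, $y=q$, $\xi=p$, using Euler's identity. Suppose that the Taylor expansion of $\sigma\neq0$ at $p$ starts in order $r\ge1$. By (\ref{invar}), the expansions of $(\xi_q\partial_y+\xi_y\partial_q)\sigma$ start in order at least $r$. At $p$ these vector fields equal $\partial_y+\fm py\partial_q$, and they span all directions. So all derivatives of the lowest Taylor term vanish, which is impossible. Finally, $g(p)=\mathsf e$.

(b) We use induction on $r$. The coefficient of $u^{-r}$ in (\ref{lift}) is
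\[
[\cT^{(r)},c(x)]=c(Gx)\,\cT^{(r-1)}+(r-1)\,\cT^{(r-1)}c(x)+\cdots,
\]
where the omitted terms have degree at most $2r-3$. So $\cT^{(r)}$ has degree at most $2r$, and its part $\sigma_r$ of that degree obeys
\[
-\partial_x\sigma_r=G_{\xi x}\,\sigma_{r-1}+(r-1)\,\xi_x\,\sigma_{r-1}.
\]
Putting $x=\xi$ gives $r\sigma_r=g\,\sigma_{r-1}$.
\end{proof}

\subsection{The linear $L$-operators}

\begin{proposition}\label{linear}
Let $m\ge1$, and let $H$ be any even element of $\A\otimes\B$. The operator $L(u)=u+H$ solves (\ref{RLL}) if and only if $H=\alpha+\cG$, where the $G_{xy}=G_{yx}$ obey the $osp$ relations, $\alpha\in\B$ commutes with them, and $\mathsf e^2=0$.
\end{proposition}

\begin{proof}
Necessity follows from (\ref{first}), the invariance of $\alpha$, and Proposition \ref{top} with $\cT^{(2)}=0$.

Since $\mathsf e^2=0$ is equivalent to $g^2=0$, sufficiency is \cite[Proposition 6]{FIKK}. It can also be read off from (\ref{fin}). Absorb $\alpha$ into $u$ and $v$. The sum $S=\cG_1+\cG_2$ commutes with $z$. The difference is $N=\cG_1-\cG_2=N_++N_-$ with $N_\pm=\frac12g(\bc_\pm)$, and
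\[
L_1(u)L_2(v)=uv+\tfrac12(u+v)S-\tfrac12(u-v)N+\tfrac14\bigl(S^2+[N,S]-N^2\bigr).
\]
Substituting $\bc_2$ for $x$ and $y$ in $[G_{xy}+c_1(x)c_1(y),\cG_1]=0$ gives $[N,S]=[z^2,\cG_1]$. Hence the components with $k=\pm1$ are $\frac12N_\pm Q_{\pm1}(v-u)$. The component with $k=0$ is symmetric in $u,v$, and those with $k=\pm2$ are $-\frac14N_\pm^2=0$. So (\ref{fin}) holds.
\end{proof}

\subsection{$L$-operators of arbitrary degree}

The second main result is the following. Irreducibility is meant in the graded sense.

\begin{proposition}\label{main2}
Let $m\ge1$ and $d\ge0$. Let $U$ be an irreducible representation of $\Y$, of finite or infinite dimension, and let $\cT(u)$ be the corresponding solution of (\ref{RLL}). The following are equivalent:
\begin{itemize}
\item[(i)] for some scalar series $f(u)=u^d+O(u^{d-1})$, the operator $L(u)=f(u)\cT(u)$ is a polynomial in $u$;
\item[(ii)] the generators obey (\ref{new}) on $U$;
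\item[(iii)] $\mathsf e^{d+1}=0$ on $U$.
\end{itemize}
If $U$ is finite-dimensional, these conditions hold for some $d$, and the least such $d$ is the largest eigenvalue of $\mathsf h$.
\end{proposition}

\begin{proof}
Conditions (ii) and (iii) are equivalent by Proposition \ref{top}(a). By Proposition \ref{top}(b), the coefficient of $u^{-1}$ in $f\cT$ has $g^{d+1}/(d+1)!$ as its part of degree $2d+2$. So (i) implies (ii).

Assume (iii). We may take $d$ minimal, since $L(u)$ can be multiplied by powers of $u$. The quotient of the enveloping algebra of $s\ell(2)$ by $\mathsf e^{d+1}$ is finite-dimensional, so $U$ is a direct sum of finite-dimensional $s\ell(2)$ modules. Its weight decomposition is $U=U_{-d}\oplus\dots\oplus U_d$, and $\mathsf e^d:U_{-d}\to U_d$ is an isomorphism of non-zero spaces.

\emph{Step 1: consequences of irreducibility.}
Give the coefficient of $u^{-r}$ in $t_{xy}(u)$ the level $r$. By (\ref{RTT}), supercommutators of generators lower the total level. So ordered monomials span $\Y$, for any order of the generators. Thus $\Y=\Y_-\Y_0\Y_+=\Y_+\Y_0\Y_-$, where the three subalgebras are generated by the generators of negative, zero and positive weight.

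A non-zero homogeneous weight vector $\psi$ killed by all generators of positive weight gives $U=\Y_-\Y_0\psi$. So the joint kernel of these generators is $U_d$. A non-zero homogeneous $\psi\in U_{-d}$ gives $U=\Y_+\Y_0\psi$. So $U_{-d}$ is irreducible under $\Y_0$, and the images of the generators of positive weight span $\bigoplus_{j>-d}U_j$.

\emph{Step 2: the leading symbol.}
Operators on $U$ have weight at most $2d$. By Proposition \ref{top}(a), $\cT(u)$ has degree at most $2d$ in the oscillators. Let $\sigma=\sigma(u,\xi)$ be the part of degree $2d$ of its symbol, and write $t_{xy}=t_{xy}(v)$. In components (\ref{M1}) reads
\begin{equation}\label{comp}
(w+\nu)\,[\cT(u),t_{xy}]=c(x)c(e_a)\,\cT(u)\,t_{e^ay}-t_{xe_a}\,\cT(u)\,c(e^a)c(y).
\end{equation}
The terms of degree $2d+2$ in (\ref{M1}) and (\ref{M2}) give
\begin{equation}\label{lead}
\xi_x\,\sigma\,t_{\xi y}+t_{x\xi}\,\sigma\,\xi_y=0,\qquad
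\xi_x\,t_{\xi y}\,\sigma+\sigma\,t_{x\xi}\,\xi_y=0 .
\end{equation}

We claim that a non-zero invariant homogeneous solution of (\ref{lead}) must have degree $2d$. Put $\xi=p$. Take one of $x,y$ equal to $q$ and the other in $\CC p\oplus\V'$. Then (\ref{lead}) says that all generators of positive weight annihilate $\sigma(p)$ from both sides. By Step 1, $\sigma(p)$ takes values in $U_d$ and vanishes on $U_j$ for $j>-d$. So it has weight $2d$, and the claim follows from Proposition \ref{top}(a).

\emph{Step 3: the leading symbol depends on $u$ through a scalar factor.}
In this step $\sigma$ and its derivatives are evaluated at $\xi=p$. Taking $x=y=q$ in (\ref{lead}) gives
\begin{equation}\label{pq}
\sigma\,t_{pq}=-t_{qp}\,\sigma,\qquad \sigma\,t_{qp}=-t_{pq}\,\sigma .
\end{equation}
Let $x,y\in\V'$, so that $\xi_x=\xi_y=0$ at $p$. By (\ref{symb}), the terms of degree $2d$ in (\ref{comp}) give
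\[
2(w+\nu)\,[\sigma,t_{xy}]=\partial_y(t_{x\xi}\sigma)-\partial_x(\sigma t_{\xi y}).
\]
Differentiate the first equation of (\ref{lead}) for the pair $(x,q)$ along $y$, and for the pair $(q,y)$ along $x$. This gives
\[
\partial_y(t_{x\xi}\sigma)=\fm xy\,\sigma t_{pq},\qquad
\partial_x(\sigma t_{\xi y})=-\fm xy\,t_{qp}\sigma .
\]
These are equal by (\ref{pq}). Therefore
\begin{equation}\label{levi}
\sigma\,t_{xy}=t_{xy}\,\sigma\qquad(x,y\in\V').
\end{equation}

Relations (\ref{pq}) and (\ref{levi}) cover all generators of $\Y_0$. They hold for each coefficient $\rho_r$ of $\sigma(u,p)=\sum_r\rho_ru^{-r}$. By Proposition \ref{top}(b), the first non-zero coefficient is $\rho_d=\mathsf e^d/d!$. Each $\rho_r$ has weight $2d$, so it is determined by its restriction $U_{-d}\to U_d$.

It follows that $\rho_d^{-1}\rho_r$ is an even endomorphism of the irreducible $\Y_0$-module $U_{-d}$. This module has at most countable dimension, so by Schur's lemma in Dixmier's form the endomorphism is a scalar $\lambda_r$. Put
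\[
f(u)=\Bigl(\sum_{r\ge d}\lambda_ru^{-r}\Bigr)^{-1},\qquad L(u)=f(u)\cT(u).
\]
By Proposition \ref{top}(a), the part of degree $2d$ of the symbol of $L(u)$ is $g^d/d!$. It does not depend on $u$.

\emph{Step 4: the negative powers of $u$ vanish.}
Let $L_-(u)$ be the sum of the terms of $L(u)$ with negative powers of $u$. Suppose that $L_-\ne0$. By Step 3 its degree in the oscillators is some $2k<2d$.

The operator $L(u)$ obeys (\ref{M1}) and (\ref{M2}). The negative powers of $u$ in these relations involve only coefficients of $L_-$. Among these terms, only the ones containing $E$ reach degree $2k+2$. So the part of degree $2k$ of the symbol of $L_-$ satisfies (\ref{lead}). It is invariant and non-zero, which contradicts Step 2. This proves (i).

The last statement follows from the representation theory of $s\ell(2)$.
\end{proof}

By Proposition \ref{main1}, this describes all solutions $L(u)=u^d+\cdots$ of (\ref{RLL}) that are polynomial and whose coefficients act irreducibly. For given $U$ they are the multiples of the solution of least degree by monic scalar polynomials, because its leading symbol does not depend on $u$.

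\medskip
\noindent{\bf Remark 1.} Under these conditions the vector operator $T(u)$ is a scalar multiple of a polynomial of degree $2d$. To see this, put $\Omega=\Lambda_1(w+\beta)\Lambda_2(w)$, where $w=u-v$ and the labels refer to the oscillators. Applying (\ref{M1}) twice gives
\[
\Omega\,\cM(u+\beta,u)\,T(v)=T(v)\,\cM(u+\beta,u)\,\Omega .
\]
Act with both sides on $1\in\A$ as in Sect.~\ref{conv}. Since $E_2\cdot1=-E-1$, the element $\Omega\cdot1$ is a scalar by (\ref{inv}). So $\delta(u)$ commutes with $T(v)$ and is a scalar on $U$. The claim now follows from (\ref{down}). For $d=1$ we find that an irreducible representation of the Yangian obeying the constraint in (\ref{old}) is necessarily an evaluation of order at most two.

\medskip
\noindent{\bf Remark 2.} Neither hypothesis of Proposition \ref{main2} can be dropped. The reducible solution $\cT(u)=\mathrm{diag}(1,f(u))$ has $G=0$ for every scalar series $f=1+O(u^{-1})$. For $so(3)$ one has $g^2=0$ identically. But in that case (\ref{SS}) is the defining relation of the Yangian of $g\ell(2)$ (see \cite{KK19}), which has irreducible representations requiring arbitrarily high degree.

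\section{Discussion}

For $m\ge1$ the super-spinorial $R$-operator and the fundamental $R$-matrix define the same algebra, although the first acts in an infinite-dimensional space. The difference equation (\ref{lift}) translates between the two presentations. No value of $\omega$ is exceptional, so $osp(2m|2m)$ and $osp(2m+2|2m)$ are included.

The constraint of \cite{FIKK} is not needed for a solution to exist. It is the first of the conditions (\ref{new}), which decide where the series terminates. These conditions depend only on the action of one $s\ell(2)$ subalgebra of $sp(2m)$. The classification of the finite-dimensional irreducible representations of the ortho-symplectic Yangians was recently completed in \cite{HL}. Proposition \ref{main2} attaches a polynomial super-spinor $L$-operator to each of them, without realizing them in tensor products.

We have not treated solutions with a degenerate leading coefficient, or the least degree of polynomial solutions for $m=0$.

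\appendix

\section{Proof of the exchange relation}\label{appA}

Let $\xi^\pm_x$ be the symbol of $c_\pm(x)$. The commutator with $c_\pm(x)$ acts on symbols as a derivation $D^\pm_x$, with
\[
D_x^\pm\xi^\pm_y=0,\qquad D^\pm_x\xi^\mp_y=2\fm xy,\qquad D^\pm_x\zeta=\mp\xi^\pm_x .
\]
Let $\varphi(\zeta)$ be a formal series, let $\partial=d/d\zeta$, and write $*$ for the bimodule multiplication. By (\ref{symb}),
\begin{equation}\label{A1}
c_\pm(x)*\varphi=\xi^\pm_x\,(1\mp\tfrac12\partial)\varphi,\qquad
\varphi*c_\pm(x)=\xi^\pm_x\,(1\pm\tfrac12\partial)\varphi .
\end{equation}
Since $\fm{\xi^+}{\xi^-}=-2\zeta$, a second multiplication gives
\[
\fm{\bc_+}{\bc_-}*\varphi=\bigl(2\nu-2\zeta(1-\tfrac12\partial)\bigr)(1+\tfrac12\partial)\varphi .
\]
Hence $z*\varphi=\hat z\varphi$, where $\hat z=\zeta(1-\frac14\partial^2)-\frac\nu2\partial$.

The centralizer of $z$ is generated by the quadratic elements $c_+(x)c_-(y)$. The commutator with such an element is a derivation of symbols that annihilates $\zeta$. This proves (\ref{exch}) for $k=0$.

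For $a=c_+(x)c_+(y)$ we have $aQ_1(-w)=(z-1-w)a$. By (\ref{A1}), relation (\ref{exch}) for $\varphi=\Rc(w)$ follows from
\[
(1+\tfrac12\partial)^2(\hat z-1-w)\varphi=(1-\tfrac12\partial)^2(\hat z+1+w)\varphi ,
\]
that is, from $\partial\hat z\varphi=(1+w)(1+\frac14\partial^2)\varphi$. The coefficient of $\zeta^k/k!$ in this equation is
\[
(k+1)\bigl(s_k-\tfrac14s_{k+2}\bigr)-\tfrac\nu2s_{k+2}=(1+w)\bigl(s_k+\tfrac14s_{k+2}\bigr),
\]
which is the recurrence in (\ref{Rsw}).

For $k\ge1$, an element with $[z,a]=2ka$ is a sum of products $a_1\cdots a_kb$, where each $a_j$ has the form $c_+(x)c_+(y)$ and $[z,b]=0$. For such a product
\[
a_1\cdots a_kb\,Q_k(\pm w)=a_1Q_1(\pm w)\cdots a_kQ_1(\pm w)\,b ,
\]
so (\ref{exch}) follows factor by factor. The substitution $c_2\to-c_2$ gives the case $k<0$.

\section{The two basic lifts}\label{appB}

To prove (\ref{ex1}), regard $X=c(R(w)x)$ as an operator in the second copy of $\V$. From the definitions of $\cP$ and $\cK$,
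\[
Xy=c(x)\,y+\frac{x\,c(y)}{w}+\frac{\fm xy\,\bc}{w+\beta}.
\]
Using $c(x)\bc=\bc\,c(x)+x$, $\fm\bc\bc=\nu$ and $\fm x\bc=-c(x)$, we get
\[
X\bc=(w+\nu)\Bigl(\frac xw+\frac{\bc\,c(x)}{w+\beta}\Bigr).
\]
Therefore
\[
X\Lambda(w)y=Xy-\frac{X\bc\;c(y)}{w+\nu}
=c(x)\,y-\frac{\bc\,c(y)c(x)}{w+\beta}=\Lambda(w+1)\,c(x)\,y .
\]

To prove (\ref{ex2}), note that
\[
c_1\bigl((w-E_2)x\bigr)=w\,c_1(x)+iz\,c_2(x)=\tfrac12(w+z)\,c_+(x)+\tfrac12(w-z)\,c_-(x).
\]
Since $c_1=\frac12(c_++c_-)$, relation (\ref{lift}) reduces to
\[
\cR(w+1|z)=\kappa(w)\,(w\pm z)\,\cR(w|z\mp1).
\]
This follows from (\ref{Rg}) and $\Gamma(s+1)=s\Gamma(s)$.

\begin{thebibliography}{99}

\bibitem{SW} R.~Shankar, E.~Witten, \emph{The $S$-matrix of the kinks of the $(\bar\psi\psi)^2$ model}, Nucl. Phys. B141 (1978) 349.

\bibitem{CDI} D.~Chicherin, S.~Derkachov, A.P.~Isaev, \emph{Spinorial $R$-matrix}, arXiv:1303.4929.

\bibitem{IKK15} A.P.~Isaev, D.~Karakhanyan, R.~Kirschner, \emph{Orthogonal and symplectic Yangians and Yang-Baxter $R$-operators}, arXiv:1511.06152.

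\bibitem{FIKK} J.~Fuksa, A.P.~Isaev, D.~Karakhanyan, R.~Kirschner, \emph{Yangians and Yang-Baxter $R$-operators for ortho-symplectic superalgebras}, Nucl. Phys. B917 (2017) 44, arXiv:1612.04713.

\bibitem{KK19} D.~Karakhanyan, R.~Kirschner, \emph{Spinorial $R$ operator and Algebraic Bethe Ansatz}, arXiv:1911.08385.

\bibitem{IKK20} A.P.~Isaev, D.~Karakhanyan, R.~Kirschner, \emph{Yang-Baxter $R$-operators for $osp$ superalgebras}, Nucl. Phys. B965 (2021) 115355, arXiv:2009.08143.

\bibitem{KK17} D.~Karakhanyan, R.~Kirschner, \emph{Orthogonal and symplectic Yangians -- linear and quadratic evaluations}, arXiv:1712.06849.

\bibitem{KK20} D.~Karakhanyan, R.~Kirschner, \emph{Representations of orthogonal and symplectic Yangians}, arXiv:2010.06513.

\bibitem{Re} N.Yu.~Reshetikhin, \emph{Algebraic Bethe ansatz for $SO(N)$-invariant transfer matrices}, J. Soviet Math. 54 (1991) 940.

\bibitem{Dr} V.G.~Drinfeld, \emph{Hopf algebras and the quantum Yang-Baxter equation}, Soviet Math. Dokl. 32 (1985) 254.

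\bibitem{We} C.~Wendlandt, \emph{The $R$-matrix presentation for the Yangian of a simple Lie algebra}, arXiv:1709.08162.

\bibitem{AACFR} D.~Arnaudon, J.~Avan, N.~Cramp\'e, L.~Frappat, E.~Ragoucy, \emph{$R$-matrix presentation for super-Yangians $Y(osp(m|2n))$}, J. Math. Phys. 44 (2003) 302.

\bibitem{HL} B.~Huang, K.~Lu, \emph{Finite-dimensional irreducible representations of the super Yangians of types B and D}, arXiv:2612.03857.

\end{thebibliography}

\end{document}
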